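\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\sE{\mathcal{E}}
\def\sB{\mathcal{B}}
\def\sS{\mathcal{S}}
\def\sL{\mathcal{L}}
\def\OPT{\mathrm{OPT}}
\def\st{\mathrm{st}}
\def\DK{\textsf{Dual KOSZ}}
\DeclareMathOperator{\tr}{tr}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[1]{\langle #1\rangle}

\title{Optimal Cut-Toggling and Cycle-Toggling via Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A toggling algorithm for minimum $p$-norm flow repeatedly optimizes along one fundamental cycle or one fundamental cut of a spanning tree. Henzinger, Jin, Peng, and Williamson analyzed cycle toggling for $p\ge2$ and cut toggling for $1<p\le2$ on low-stretch trees. For $p\ne2$ their iteration bounds have polynomial overheads in the size of the graph and in the ratio of the weights, and are exponential in $\max\{p,q\}$, where $q=p/(p-1)$. We replace low-stretch trees by weighted uniform spanning trees and obtain the optimal rate of convergence.
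\begin{itemize}
\item For $1<p\le2$, we show that $O(qn\log\frac1\epsilon)$ cut toggles suffice. For $p\ge2$, we show that $O(p(m-n+1)(p\log n+\log\frac1\epsilon))$ cycle toggles suffice. Neither bound depends on the weights. For fixed $p$, no choice of trees and toggles has a better worst-case rate, up to a constant factor. For each remaining fixed $p$, both algorithms come within a polylogarithmic factor of optimal.
\item For $p=2$, a random toggle multiplies the expected error by exactly $1-\frac1{n-1}$ for cuts and $1-\frac1{m-n+1}$ for cycles. A randomized network simplex method attains the rate for cycles, up to a constant, in $O(\log^2n)$ amortized time per toggle. We also implement the cut-toggling solver of Henzinger et al.\ online in $\widetilde O(m\log\frac1\epsilon)$ time, which answers a question of theirs.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ arbitrarily oriented edges, incidence matrix $A$, and weights $r(e)>0$. Let $b$ be a supply vector with sum zero. For $1<p<\infty$ and $q=p/(p-1)$, the minimum $p$-norm flow problem and its dual are
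\[
\min_{Af=b}\ \sE(f)=\frac1p\sum_e r(e)|f(e)|^p,
\qquad
\max_{x\in\R^V}\ \sB(x)=b^\top x-\frac1q\sum_{e=(i,j)}r(e)^{1-q}|x(i)-x(j)|^q .
\]
When $p=2$ these ask for an electrical flow and for a solution of the Laplacian system $Lx=b$. A \emph{cycle toggle} sends the best amount of flow around a fundamental cycle of a spanning tree. A \emph{cut toggle} shifts the potentials on one side of a fundamental cut by the best amount.

Kelner, Orecchia, Sidford, and Zhu \cite{KOSZ} showed that for $p=2$, about $\tau$ random cycle toggles halve the error. Here $\tau=O(m\log n\log\log n)$ is the total stretch of a low-stretch spanning tree. Henzinger, Jin, Peng, and Williamson \cite{HJPW} proved the same for cut toggles, in an algorithm they call \DK. They implemented it in $m^{1+\delta}$ time, up to logarithmic factors, for any fixed $\delta>0$. They also extended both algorithms to $p$-norms, with iteration counts that grow polynomially in $R=\max r/\min r$.

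All of these analyses pay for the stretch of the tree, which is $\Omega(m\log n)$ on some graphs. The space of flows, however, has dimension only $m-n+1$, and the space of potentials has dimension only $n-1$.

\emph{Question: How many toggles are needed? Is the dimension the right answer, whatever the weights?}

A second question is posed in \cite{HJPW}, where a conditional lower bound rules out fast exact data structures for arbitrary sequences of cut toggles.

\emph{Question: Can \DK\ run in nearly-linear time if small additive errors are allowed?}

\subsection{Our Contributions}

We answer both questions. In the table, the entries in the middle column are from \cite{HJPW}, and $\widetilde O$ hides powers of $\log n$.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
 & Before & This paper\\ \hline
cut toggles, $p=2$ & $\tau\ln\frac1\epsilon$ & $(n-1)\ln\frac1\epsilon$\\
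cut toggles, $p\le2$ & $\widetilde O(q4^qm+nRm^{p-1})\log\frac1\epsilon$ & $O(qn\log\frac1\epsilon)$\\
cycle toggles, $p\ge2$ & $\widetilde O(p4^pm+m(nR)^{\frac1{p-1}})\log(n^pR)\log\frac1\epsilon$ & $O(p(m-n+1)\log\frac{n^p}\epsilon)$\\
cut toggles, fixed $p>2$ & none & $\widetilde O(n\log\frac1\epsilon)$\\
cycle toggles, fixed $p<2$ & none & $\widetilde O((m-n+1)\log\frac1\epsilon)$\\
time of \DK & $m^{1+\delta}(\log n\log\frac1\epsilon)^{O(1/\delta)}$ & $\widetilde O(m\log\frac1\epsilon)$
\end{tabular}
\end{center}

These are results about toggling. We do not improve the fastest running times known for these problems by other methods, which Appendix~\ref{app:prev} reviews.

\subsection{Technical Overview}

Write $d=m-n+1$ for cycle toggling and $d=n-1$ for cut toggling. Let $\OPT$ be the common optimal value of the two problems, and let $\Phi_k$ be the distance of the objective from $\OPT$ after $k$ toggles. Throughout, $0<\epsilon\le\frac12$.

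\textbf{Special case $p=2$.} A toggle projects the error orthogonally to one direction. The directions supplied by a random spanning tree turn out to be exactly isotropic on average, although its stretch can be polynomially large.

\begin{theorem}\label{thm:exact}
Let $p=2$. In each iteration draw a spanning tree $T$ with probability proportional to $\prod_{e\in T}1/r(e)$, and toggle a uniformly random fundamental cycle (respectively, cut) of $T$. Then $\E\Phi_K=(1-1/d)^K\Phi_0$.
\end{theorem}

For cycles we can avoid drawing each tree afresh. The tree evolves by random network simplex pivots, and $O(\log n)$ pivots between toggles suffice. This is far below the mixing time of the walk.

\begin{theorem}\label{thm:pivot}
Let $p=2$. From any feasible flow and any spanning tree, Algorithm~\ref{alg:pivot} achieves $\E\Phi_K\le\epsilon\Phi_0$ with $K=O(d\log\frac1\epsilon)$ cycle toggles, in $O(m\log^2n\log\frac1\epsilon)$ time.
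\end{theorem}

For cuts the expensive operation is reading the flow across a cut. We keep the fixed tree of \DK, split the history of the run into dyadic blocks, and estimate the effect of each block from a few sampled edges. The sampling errors can be charged to the progress of the algorithm.

\begin{theorem}\label{thm:dk}
Let $T$ have total stretch $\tau$, and let $0<\eta\le\frac14$. Algorithm~\ref{alg:dk} processes the random cuts of \DK\ online, in epochs of $\Theta(\tau)$ approximate toggles. An epoch takes $O(m+\eta^{-1}\tau\log^2\tau\log n)$ time. After $j$ epochs, $\E\norm{x-x^*}_L^2\le2^{-j}\norm{x^*}_L^2$. If $\tilde x_k$ is the exact iterate for the same cuts, then $\E\sup_k\norm{x_k-\tilde x_k}_L^2\le2\eta\norm{x^*}_L^2$.
\end{theorem}

With the tree of \cite{AN} and $\eta=\frac14$, this solves $Lx=b$ in $O(m\log^4n\log\log n\log\frac1\epsilon)$ time.

\textbf{General $p>1$.} As in \cite{HJPW}, each iteration builds one tree from the magnitudes of the current solution and toggles one of its fundamental cycles or cuts. We make two changes. First, the tree is random, with weights given by the curvature of each edge cost at a suitable radius. Second, we choose the steepest fundamental cycle or cut instead of sampling one. The following is our main result.

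\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:general} has the following guarantees, with absolute implied constants.
\begin{enumerate}
\item For $p\ge2$, it achieves $\E\sE(f)\le(1+\epsilon)\OPT$ with $O\big(p(m-n+1)(p\log n+\log\frac1\epsilon)\big)$ cycle toggles.
\item For $1<p\le2$, it achieves $\E\sB(x)\ge(1-\epsilon)\OPT$ with $O(qn\log\frac1\epsilon)$ cut toggles.
\end{enumerate}
Each iteration takes $O(m\log^2n)$ time plus one line search.
\end{theorem}

The rate cannot be improved, even by an algorithm that knows the optimum.

\begin{theorem}\label{thm:lower}
For every $p>1$ there is a constant $c_p\in(0,1)$ with the following property. For either kind of toggle and every even $d\ge2$, there is an unweighted instance on which every sequence of $K$ toggles, started from a tree flow or from $x=0$, leaves $\Phi_K\ge c_p^{1+K/d}\,\OPT$.
\end{theorem}

So $\Omega_p(d\log\frac1\epsilon)$ toggles are necessary for small $\epsilon$. For fixed $p$ this matches part 2 of Theorem~\ref{thm:main}, and it matches part 1 when $\epsilon\le1/n$. Our last result covers the ranges that \cite{HJPW} does not treat.

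\begin{theorem}\label{thm:other}
Let $\alpha=O(\log n\log\log n)$ be as in Fact~\ref{fact:stretch}. Algorithm~\ref{alg:general} reaches the accuracy of Theorem~\ref{thm:main} with $O(q\alpha)^q\,d\log\frac n\epsilon$ cycle toggles for $1<p<2$, and with $O(p\alpha)^p\,d\log\frac1\epsilon$ cut toggles for $p>2$.
\end{theorem}

\paragraph{Future Work.} We do not know whether a random tree can remove the powers of $\alpha$ from Theorem~\ref{thm:other}. It is also open whether the pivoting of Theorem~\ref{thm:pivot} can give polylogarithmic time per toggle when $p\ne2$.

\textbf{Paper Structure.} Section~\ref{sec:not} puts cycles and cuts in one notation. Section~\ref{sec:two} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:p} proves Theorems~\ref{thm:main} and~\ref{thm:other}. The lower bound is in Section~\ref{sec:lower}, and the fast implementations are in Section~\ref{sec:fast}.

\section{Notation and Problem Statement}\label{sec:not}

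We assume that $G$ is simple and connected, $n\ge3$, $d\ge1$, and $b\ne0$. Running times count operations on real numbers, including powers, logarithms and random draws. Both problems minimize
\[
F(y)=\frac1s\sum_e w(e)|y(e)|^s-h^\top y\qquad\text{over }y\in y_0+\sS,
\]
where $\sS\subseteq\R^E$ is a subspace of dimension $d$. The dictionary is below, with $f_0$ the $b$-flow on a minimum spanning tree for $r$. For cuts, $F(A^\top x)=-\sB(x)$.
\begin{center}
\begin{tabular}{l|ccccccc}
 & $\sS$ & $s$ & $w$ & $h$ & $y_0$ & circuit & basis of a tree $T$\\ \hline
cycles & $\ker A$ & $p$ & $r$ & $0$ & $f_0$ & simple cycle & $E\setminus T$\\
cuts & $\operatorname{im}A^\top$ & $q$ & $r^{1-q}$ & $f_0$ & $0$ & minimal cut & $T$
\end{tabular}
\end{center}
Let $y^*$ be the minimizer and $\Phi=F(y)-F(y^*)$. A circuit $C\subseteq E$ has a signed indicator $\chi_C\in\sS\cap\{0,\pm1\}^E$, and toggling $C$ minimizes $F$ on the line $y+\R\chi_C$. For a basis $B$ and $t\in B$, let $C(B,t)$ be the fundamental circuit, whose indicator is $1$ at $t$ and $0$ on $B-t$. Then
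\begin{equation}\label{eq:expand}
z=\sum_{t\in B}z(t)\chi_{C(B,t)}\qquad(z\in\sS).
\end{equation}
For cycles we contract the bridges, whose flow is forced. Every edge then lies in a circuit.

Put $U=\sE(f_0)$. We have
\begin{equation}\label{eq:U}
\Phi_0\le U\le nm^{p-1}\OPT .
\end{equation}
Indeed, a tree edge $t$ has the least weight in its fundamental cut, so $r(t)^{1/p}|f_0(t)|\le\sum_er(e)^{1/p}|f^*(e)|$ for the optimal flow $f^*$. Now apply H\"older's inequality and sum over $t$.

For positive $c\in\R^E$, write $c(C)=\sum_{e\in C}c(e)$ and $\ip{y,z}_c=\sum_ec(e)y(e)z(e)$. Let $P_c$ be the distribution on bases with $P_c(B)\propto\prod_{e\in B}c(e)$. A \emph{pivot} chooses $t\in B$ uniformly, chooses $e\in C(B,t)$ with probability proportional to $c(e)$, and replaces $B$ by $B-t+e$. We use three known results.

\begin{fact}[{\cite[Theorems 1 and 2]{ALOVV}}]\label{fact:mix}
From any basis, $O(d\log(d/\eta))$ pivots give a basis within total variation distance $\eta$ of $P_c$. Such a basis can be sampled in $O(m\log m\log(m/\eta))$ time.
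\end{fact}

\begin{fact}[{\cite[Theorem 6.2]{Lyons}}]\label{fact:lyons}
Let $Q$ be a matrix with orthonormal columns and rows indexed by $E$, and let $Q'$ consist of some of its columns. Take random sets $B$ and $H$ with laws $\det(Q_B)^2$ and $\det(Q'_H)^2$, where subscripts select square submatrices by rows. Then $\Pr[B\in\mathcal U]\ge\Pr[H\in\mathcal U]$ for every family $\mathcal U$ closed under supersets.
\end{fact}

\begin{fact}[\cite{AN} for cycles; with \cite{Racke,AF} for cuts]\label{fact:stretch}
There is $1\le\alpha=O(\log n\log\log n)$ such that, for any positive $\ell\in\R^E$, one can sample in polynomial time a basis $B$ with $\E[\mathbf 1_{t\in B}\,\ell(C(B,t))]\le\alpha\ell(t)$ for every edge $t$.
\end{fact}

Fact~\ref{fact:stretch} is used only for Theorem~\ref{thm:other}. The preprint \cite{Haj} improves $\alpha$ to $O(\log n)$.

\section{Toggling on Random Spanning Trees for Electrical Flow}\label{sec:two}

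Give $\sS$ the inner product $\ip{\cdot,\cdot}_c$, and let $\Pi_C$ be the orthogonal projection onto $\chi_C$. The next lemma holds in any connected multigraph with $d\ge1$. Part (a) restates a classical forest formula for the Green function (see \cite{KKW}), and part (c) is a standard form of negative dependence.

\begin{lemma}\label{lem:frame}
Let $B\sim P_c$.
\begin{enumerate}
\item[(a)] $\E\sum_{t\in B}\Pi_{C(B,t)}$ is the identity on $\sS$.
\item[(b)] For $z\in\sS$ and $\eta>0$, with probability at least $1-\eta$ some $t\in B$ has $\norm{\Pi_{C(B,t)}z}_c^2\ge\eta\norm z_c^2/d$.
\item[(c)] If $d\ge2$ and $(t,t')$ is a uniform ordered pair of distinct elements of $B$, then $\E[a(t)a(t')]\le(\E a(t))^2$ for every $a\in\R^E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\sS$ with $\norm z_c=1$. Let $Q$ be an $m\times d$ matrix whose columns are an orthonormal basis of $c^{1/2}\sS$, the last column being $c^{1/2}z$. Let $Q'$ consist of the other columns. By total unimodularity, a matrix of fundamental circuits has maximal minors $\pm1$ on bases and $0$ elsewhere. Hence $\det(Q_B)^2$ is proportional to $P_c(B)$, and the two are equal by Cauchy--Binet.

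For a set $H$ of $d-1$ edges put
\[
\mu(H)=\Pr[H\subset B],\qquad \nu(H)=\det(Q'_H)^2,\qquad\text{so that}\quad\sum_H\mu(H)=d,\quad\sum_H\nu(H)=1.
\]
Define $v\in\R^d$ by $a^\top v=\det\binom{Q_H}{a^\top}$ for all $a\in\R^d$. The vector $Qv$ vanishes on $H$, and its entry at $e\notin H$ is $\pm\det Q_{H+e}$. So $|v|^2=|Qv|^2=\mu(H)$, while $v_d^2=\nu(H)$. In particular $\nu\le\mu$. If $H=B-t$, then $c^{-1/2}Qv$ is a nonzero multiple of $\chi_{C(B,t)}$, and therefore
\[
\norm{\Pi_{C(B,t)}z}_c^2=\nu(H)/\mu(H).
\]

It follows that $\E\sum_t\norm{\Pi_{C(B,t)}z}_c^2=\sum_H\nu(H)=1$. As $z$ was any unit vector, this proves (a).

Call $H$ good if $\nu(H)\ge\eta\mu(H)/d>0$. The other sets have total $\nu$-mass at most $\eta$. By Fact~\ref{fact:lyons}, $B$ contains a good set with probability at least $1-\eta$. This proves (b).

For (c), let $u_e$ be the rows of $Q$ and let $X=\sum_ea(e)u_eu_e^\top$. The marginals of a determinantal measure are $\Pr[e\in B]=|u_e|^2$ and, for $e\ne e'$, $\Pr[e,e'\in B]=|u_e|^2|u_{e'}|^2-(u_e^\top u_{e'})^2$. Since $\tr X^2\ge(\tr X)^2/d$,
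\[
\E[a(t)a(t')]=\frac{(\tr X)^2-\tr X^2}{d(d-1)}\le\Big(\frac{\tr X}d\Big)^2=(\E a(t))^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In both cases the basis has law $P_w$. With $z=y^*-y$ we have $\Phi=\frac12\norm z_w^2$, and toggling $C$ replaces $z$ by $z-\Pi_Cz$. By Lemma~\ref{lem:frame}(a), the expected decrease of $\Phi$ is $\frac12\E\norm{\Pi_Cz}_w^2=\Phi/d$.
\end{proof}

On no graph can a fixed distribution of directions guarantee a better contraction in one step. Its expected projection has trace $1$, and so has an eigenvalue of at most $1/d$.

\section{Iteration Complexity for Minimum $p$-Norm Flows}\label{sec:p}

\subsection{The Algorithm}

Let $\psi(y)=\operatorname{sgn}(y)|y|^{s-1}$, and let $\beta(y,\delta)=\frac1s(|y+\delta|^s-|y|^s)-\psi(y)\delta$ be the error of linearization. We model $\beta$ by a function $D$ that is even in $\delta$, with $D(y,0)=0$, and we fix two constants:
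\begin{align*}
s\ge2:&\quad D(y,\delta)=2s\max\{|y|,s|\delta|\}^{s-2}\delta^2, &\kappa&=16s, &\gamma&=1;\\
s<2:&\quad D(y,\delta)=2\max\{|y|,|\delta|\}^{s-2}\delta^2, &\kappa&=\big(\tfrac8{s-1}\big)^{\frac1{s-1}}, &\gamma&=(200\alpha)^{-\frac s{s-1}}.
\end{align*}
The following is a variant of the iterative refinement inequalities of \cite{AKPS}. It is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:model}
We have $\kappa D(y,\delta/\kappa)\le\beta(y,\delta)\le D(y,\delta)$. Also, $D(y,\delta)/\delta^{\min\{2,s\}}$ is positive and nondecreasing for $\delta>0$.
\end{lemma}

At the current point $y$, write $g=\nabla F(y)$, $D_e(\delta)=w(e)D(y(e),\delta)$ and $D_C=\sum_{e\in C}D_e$. The algorithm keeps a target $\lambda>0$ for its progress. Define $\theta_C>0$ by $D_C(\theta_C)=\lambda$. We call radii $\theta\in\R^E$ \emph{valid} if
\begin{equation}\label{eq:valid}
\theta(e)\ge\theta_C\ \text{ for every circuit $C$ and every $e\in C$},\qquad\text{and}\qquad\sum_eD_e(\theta(e))\le800\,d\lambda .
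\end{equation}
The appearance of $d$ rather than $m$ here is what makes the number of cut toggles linear in $n$. The radii play a role similar to edge strengths in cut sparsification \cite{BK}.

\begin{lemma}\label{lem:radii}
In $O(m\log^2n)$ time one can compute positive radii that are valid with probability at least $0.98$.
\end{lemma}

\begin{proof}
Draw independent exponential variables $Z_e$ of mean $1$, and define $\xi_e>0$ by $D_e(\xi_e)=4\lambda Z_e$. Say that a set of edges \emph{determines} $e$ if every vector of $\sS$ that vanishes on the set vanishes at $e$. Let $\hat\theta(e)$ be the least $u$ for which $\{e':\xi_{e'}\le u\}$ determines $e$.

Let $B$ be the greedy basis in increasing order of $\xi$. It is a minimum spanning tree for cuts, and the complement of a maximum spanning tree for cycles. By \eqref{eq:expand}, $\hat\theta(e)=\max\{\xi_t:t\in B,\ e\in C(B,t)\}$. Dynamic trees \cite{ST} compute all these values in $O(m\log n)$ time.

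Fix $e$, and let $C$ maximize $\theta_C$ among the circuits through $e$. A set that determines $e$ must meet $C$. Therefore
\[
\Pr[\hat\theta(e)\ge\theta_C]\ge\Pr\big[\min_{e'\in C}\xi_{e'}\ge\theta_C\big]=\exp(-1/4)>3/4.
\]
Next condition on all variables but $Z_e$, and let $u\le\infty$ be the time at which the other edges determine $e$. Then $\hat\theta(e)=\min\{\xi_e,u\}$, and $e\in B$ exactly when $\xi_e<u$. Since $\E\min\{Z_e,a\}=\Pr[Z_e<a]$, we get $\E D_e(\hat\theta(e))=4\lambda\Pr[e\in B]$. These expectations sum to $4d\lambda$.

Let $\theta(e)$ be the median of $O(\log m)$ independent copies of $\hat\theta(e)$. By Hoeffding's inequality and a union bound over the edges, the first condition of \eqref{eq:valid} fails with probability at most $0.01$. A median of nonnegative numbers is at most twice their mean, so $\E\sum_eD_e(\theta(e))\le8d\lambda$. By Markov's inequality, the second condition fails with probability at most $0.01$.
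\end{proof}

\begin{alg}[Toggling for $p$-norm flow]\label{alg:general}
Start with $y=y_0$ and $\lambda=U$, and repeat $K$ times:
\begin{enumerate}
\item Compute radii $\theta$ by Lemma~\ref{lem:radii}.
\item If $s\ge2$, put $c(e)=D_e(\theta(e))/\theta(e)^2$. Sample $B$ within total variation distance $0.01$ of $P_c$. Let $C$ be its fundamental circuit that maximizes $(g^\top\chi_C)^2/c(C)$.
\item If $s<2$, put $\ell(e)=D_e(\theta(e))/\theta(e)$. Sample $B$ by Fact~\ref{fact:stretch}. Let $C$ be its fundamental circuit that maximizes $|g^\top\chi_C|/\ell(C)$.
\item Toggle $C$. If $F$ fell by at least $\gamma\lambda$, the iteration \emph{succeeds} and $\lambda$ is doubled. Otherwise it \emph{fails} and $\lambda$ is halved.
\end{enumerate}
\end{alg}

The sums over all fundamental circuits take $O(m\log n)$ time with dynamic trees. By Fact~\ref{fact:mix} and Lemma~\ref{lem:radii}, an iteration with $s\ge2$ therefore takes the time claimed in Theorem~\ref{thm:main}.

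\subsection{Analysis}

\begin{lemma}\label{lem:progress}
If $\Phi\ge800\kappa d\lambda$, then the iteration succeeds with probability at least $0.9$.
\end{lemma}

\begin{proof}
Condition on valid radii, and put $\Lambda=800d\lambda$ and $z=(y-y^*)/\kappa\in\sS$. By the definition of $\beta$,
\[
g^\top(y-y^*)=\Phi+\sum_ew(e)\beta\big(y(e),y^*(e)-y(e)\big).
\]
So Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:witness}
g^\top z\ \ge\ \Lambda+\sum_eD_e(z(e))\ \ge\ \sum_e\big[D_e(\theta(e))+D_e(z(e))\big].
\end{equation}
The same lemma shows that toggling $C$ lowers $F$ by at least $\delta|g^\top\chi_C|-D_C(\delta)$, for every $\delta\ge0$.

\emph{Case $s\ge2$.} The ratio $D_e(\delta)/\delta^2$ is nondecreasing. Hence $c(e)\delta^2\le D_e(\theta(e))+D_e(\delta)$ for all $\delta$, and \eqref{eq:witness} gives $g^\top z\ge\norm z_c^2$. Let $\hat g\in\sS$ satisfy $\ip{\hat g,v}_c=g^\top v$ for all $v\in\sS$. Then
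\[
\norm{\hat g}_c^2\ge(g^\top z)^2/\norm z_c^2\ge g^\top z\ge\Lambda .
\]
Apply Lemma~\ref{lem:frame}(b) to $\hat g$ with $\eta=1/200$. With probability at least $0.985$, the chosen circuit has
\[
(g^\top\chi_C)^2/c(C)=\norm{\Pi_C\hat g}_c^2\ge4\lambda .
\]
Since $\theta_C\le\theta(e)$ on $C$, we have $\lambda=D_C(\theta_C)\le c(C)\theta_C^2$. Thus $\theta_C|g^\top\chi_C|\ge2\lambda$, and the step $\delta=\theta_C$ gains at least $\lambda$.

\emph{Case $s<2$.} The ratio $D_e(\delta)/\delta$ is nondecreasing, so in the same way \eqref{eq:witness} gives $g^\top z\ge\sum_e\ell(e)|z(e)|$. By Fact~\ref{fact:stretch}, Markov's inequality and \eqref{eq:expand}, with probability at least $0.99$,
\[
\sum_{t\in B}|z(t)|\,\ell(C(B,t))\le100\alpha\,g^\top z\le100\alpha\sum_{t\in B}|z(t)|\,|g^\top\chi_{C(B,t)}| .
\]
As $z\ne0$, the chosen circuit then has $|g^\top\chi_C|\ge\ell(C)/(100\alpha)$. Also $\ell(C)\theta_C\ge D_C(\theta_C)=\lambda$. Take $\delta=\rho\theta_C$, where $\rho^{s-1}=1/(200\alpha)$. Lemma~\ref{lem:model} gives $D_C(\delta)\le\rho^s\lambda$. The gain is therefore at least $\rho\lambda/(100\alpha)-\rho^s\lambda=\rho^s\lambda=\gamma\lambda$.
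\end{proof}

It remains to show that doubling and halving keep $\lambda$ near its proper value. This is a counting argument of the kind used for probabilistic line search \cite{CS}, and it is given in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:control}
Let $N=800\kappa d/\gamma$ and $\Phi_0>0$. Then $\E\Phi_K\le\epsilon\Phi_0$ once $K$ exceeds a sufficiently large absolute constant times $N\log\frac1\epsilon+\log(U/\Phi_0)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:other}]
If $s\ge2$ then $N=O(sd)$. If $s<2$ then $N=O(s'\alpha)^{s'}d$, where $s'=s/(s-1)$. For cuts, $\Phi_0=\OPT$, and \eqref{eq:U} gives $\log(U/\Phi_0)=O(p\log n)=O(N)$. So Lemma~\ref{lem:control} gives the stated bounds.

For cycles we may assume $\Phi_0>\epsilon\OPT$, since toggles never increase $F$. Apply Lemma~\ref{lem:control} with $\epsilon'=\epsilon/(nm^{p-1})$. By \eqref{eq:U} we have $\epsilon'\Phi_0\le\epsilon\OPT$ and $U/\Phi_0\le1/\epsilon'$. Hence $O(N(p\log n+\log\frac1\epsilon))$ toggles suffice.
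\end{proof}

\section{Lower Bound on the Number of Toggles}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Glue $d/2$ copies of a small unweighted block at one vertex. Every circuit lies within one block. The state of a block is a triple $(y_1,y_2,y_3)$ with fixed sum, and a circuit changes two of its coordinates.
\begin{itemize}
\item For cycles, the block is $K_{2,3}$, with three units to be sent between its vertices of degree three. The $y_i$ are the flows on the three paths. Here $y^*=(1,1,1)$, and a tree flow is $(3,0,0)$ up to order.
\item For cuts, the block is a cyclically oriented triangle, and the $y_i$ are the potential drops. We take $y^*=(-2,1,1)$, which is optimal for $b=A\psi(y^*)$. The start is $(0,0,0)$.
\end{itemize}
In both cases $\delta=y-y^*$ starts at $(2,-1,-1)$ and always has sum zero. The gap of the block is at least $\sum_i\beta(y_i^*,\delta_i)$.

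Let $\sigma_i(u)=\psi(y_i^*+u)-\psi(y_i^*)$, which has the sign of $u$. Since $y_i^*\ne0$, the ratio $\sigma_i(u)/u$ lies between two positive constants for $0<|u|\le2$. All constants here depend only on $p$. A toggle of coordinates $i,j$ leaves the third coordinate $\delta_l$ unchanged and enforces $\sigma_i(\delta_i)=\sigma_j(\delta_j)$. Afterwards $\delta_i$ and $\delta_j$ have the same sign, so $|\delta_i|+|\delta_j|=|\delta_l|$. Thus all coordinates stay in $[-2,2]$, and $|\delta_i|,|\delta_j|\ge a|\delta_l|$ for a constant $a\in(0,1)$.

After $k$ toggles in a block we therefore have $\min_i|\delta_i|\ge a^k$. By Lemma~\ref{lem:model} its gap is at least $a'a^{2k}$, for a constant $a'>0$. By convexity in $k$, the total gap is at least $\frac d2a'a^{4K/d}$. Finally, $\OPT$ is a constant times $d$.
\end{proof}

\section{Speeding Up the Algorithms for $p=2$}\label{sec:fast}

\subsection{Cycle Toggling with Random Pivots}

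Take $c=r$, and assume $d\ge2$, since one toggle suffices when $d=1$. A pivot inserts a uniformly random non-tree edge into the tree. It then deletes an edge of the resulting cycle, chosen in proportion to its resistance. This is the walk used to sample spanning trees in \cite{RTF,ALOVV}.

\begin{alg}[Cycle toggling with pivots]\label{alg:pivot}
Let $J=\lceil1+\ln d\rceil$. Repeat the following epoch $O(\log\frac1\epsilon)$ times.
\begin{enumerate}
\item Make $O(d\log d)$ pivots, enough for Fact~\ref{fact:mix} with $\eta=1/32$.
\item Repeat $6d$ times: make $J$ pivots, and toggle the cycle of the first of them.
\end{enumerate}
\end{alg}

With dynamic trees \cite{ST}, each pivot and each toggle takes $O(\log n)$ amortized time.

For the analysis, order $B\sim P_r$ uniformly at random, and let $S_k$ be the set of its first $k$ elements. The set $H=S_{d-1}$ determines a circuit, whose projection we denote by $\Pi_H$. Under pivots, the successive sets $B-t$ form a reversible Markov chain, whose stationary law is that of $H$. Call its transition operator $P$.

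We work with $\sS$-valued functions of $S_k$, with the inner product $\E\ip{\cdot,\cdot}_r$. On functions of mean zero define
\[
(\Gamma_k\phi)(S_{k-1})=\E[\phi(S_k)\mid S_{k-1}],\qquad \sL_k=I-\Gamma_{k+1}\Gamma_{k+1}^* .
\]
Then $\Gamma_1=0$ and $\sL_{d-1}=I-P$. Also $0\preceq P\preceq I$.

The next lemma shows that successive projections decorrelate much faster than the tree mixes. The spectral gap alone would give only $\norm v_r^2$ on its right side.

\begin{lemma}\label{lem:resolvent}
We have $\sL_{d-1}\succeq I/d$. For $v\in\sS$, the function $\phi(H)=\Pi_Hv-v/d$ has mean zero, and
\[
\norm\phi^2\le\frac{\norm v_r^2}d,\qquad\ip{\phi,\sL_{d-1}^{-1}\phi}\le\frac{1+\ln d}d\norm v_r^2 .
\]
\end{lemma}

\begin{proof}
Given $S_k=S$, the set $B\setminus S$ has law $P_r$ in the graph with $S$ deleted. The cycle space of that graph is $\{z\in\sS:z|_S=0\}$, of dimension $d-k$, and Lemma~\ref{lem:frame} applies to it.

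We first recall an inequality from \cite{KO,ALOV}. For a mean-zero function $a$ of $S_k$, where $1\le k<d$, we have $\norm{\Gamma_{k+1}^*a}^2=\E\ip{a(S),a(S')}_r$. Here $S,S'$ are independent uniform $k$-subsets of $S_{k+1}$. They coincide with probability $1/(k+1)$. Otherwise, condition on $S\cap S'$ and apply Lemma~\ref{lem:frame}(c) to each coordinate. This gives $\norm{\Gamma_{k+1}^*a}^2\le\frac1{k+1}\norm a^2+\frac k{k+1}\norm{\Gamma_ka}^2$, that is,
\[
\sL_k\succeq\tfrac k{k+1}(I-\Gamma_k^*\Gamma_k).
\]
Since $\Gamma_k^*\Gamma_k$ and $\Gamma_k\Gamma_k^*$ have equal norms, induction gives $\sL_k\succeq I/(k+1)$. Inverting the inequality, we obtain
\begin{equation}\label{eq:inverse}
\tfrac1{k+1}\sL_k^{-1}\preceq\tfrac1k(I-\Gamma_k^*\Gamma_k)^{-1}=\tfrac1k\big(I+\Gamma_k^*\sL_{k-1}^{-1}\Gamma_k\big),
\end{equation}
where the last term is absent for $k=1$.

Let $\phi_k=\E[\phi\mid S_k]$, so that $\phi_{k-1}=\Gamma_k\phi_k$. By Lemma~\ref{lem:frame}(a), $\E[\Pi_H\mid S_k]=W/(d-k)$, where $W$ projects onto the vectors of $\sS$ that vanish on $S_k$. Taking expectations gives $\E W=\frac{d-k}dI$. Hence
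\[
\norm{\phi_k}^2=\Big(\frac1{d(d-k)}-\frac1{d^2}\Big)\norm v_r^2=\frac{k}{d^2(d-k)}\norm v_r^2 .
\]
The case $k=d-1$ bounds $\norm\phi^2$. Iterating \eqref{eq:inverse} gives
\[
\frac1d\ip{\phi,\sL_{d-1}^{-1}\phi}\le\sum_{k=1}^{d-1}\frac{\norm{\phi_k}^2}k=\frac{\norm v_r^2}{d^2}\sum_{k=1}^{d-1}\frac1{d-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
If a function $a$ satisfies $\Pi_Ha(H)=0$ for every $H$, then $\norm{P^Ja}^2\le(1-\frac1{3d})\norm a^2$.
\end{lemma}

\begin{proof}
Write $a=v+a_0$ with $v=\E a$, and take $\phi$ as in Lemma~\ref{lem:resolvent}. Put $\Delta=\ip{a,(I-P^J)a}=\ip{a_0,(I-P^J)a_0}$. The spectral gap gives $\Delta\ge\norm{a_0}^2/d$.

For $0<u\le1$ we have $(1-u)^J\le1/(1+Ju)$. So $(I-P^J)^{-1}\preceq I+\frac1J\sL_{d-1}^{-1}$ on functions of mean zero. The hypothesis gives $0=\E\ip{\Pi_Hv,a(H)}_r=\norm v_r^2/d+\ip{\phi,a_0}$. By Cauchy--Schwarz and Lemma~\ref{lem:resolvent},
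\[
\norm v_r^4/d^2\le\ip{\phi,(I-P^J)^{-1}\phi}\,\Delta\le2\norm v_r^2\Delta/d .
\]
Thus $\norm a^2=\norm v_r^2+\norm{a_0}^2\le3d\Delta$. Finally, $\norm{P^Ja}^2\le\ip{a,P^Ja}=\norm a^2-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Condition on the error $z_0=y^*-y$ at the start of an epoch. Suppose first that step 1 gives a basis with law exactly $P_r$. The errors satisfy $z_{k+1}=(I-\Pi_{H_k})z_k$, where $H_0,H_1,\dots$ is a stationary chain with operator $P^J$.

Let $a_k(H)=\E[z_k\mid H_k=H]$. By the Markov property and reversibility, $a_{k+1}$ is $P^J$ applied to the function $H\mapsto(I-\Pi_H)a_k(H)$. Lemma~\ref{lem:contract} gives $\norm{\E z_{6d}}_r\le\norm{a_{6d}}\le e^{-1}\norm{z_0}_r$. Therefore
\[
(1-e^{-1})\norm{z_0}_r^2\le\E\ip{z_0,z_0-z_{6d}}_r=\sum_{k<6d}\E\ip{\Pi_{H_k}z_0,\Pi_{H_k}z_k}_r
\le\sqrt6\,\norm{z_0}_r\Big(\sum_{k<6d}\E\norm{\Pi_{H_k}z_k}_r^2\Big)^{1/2},
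\]
where the last step uses $\E\Pi_{H_k}=I/d$. The last sum equals $\norm{z_0}_r^2-\E\norm{z_{6d}}_r^2$. So the epoch removes an expected fraction of the gap of at least $(1-e^{-1})^2/6>1/16$.

The fraction removed always lies in $[0,1]$. The total variation error of step 1 therefore lowers its expectation by at most $1/32$. Each epoch thus multiplies $\E\Phi$ by at most $31/32$, using $6d$ toggles and $O(d\log d)$ pivots.
\end{proof}

\subsection{\DK\ in Nearly-Linear Time}

Root $T$, and let $X_t$ be the set of vertices below the tree edge $t$. We take potentials modulo constants, with the inner product $x^\top Lx'$; unmarked norms refer to it. Put $\omega_t=\norm{\mathbf 1_{X_t}}^2$. Let $\st(e)$ be the resistance of the tree path between the ends of $e$, divided by $r(e)$. Exchanging the order of summation gives $\tau=\sum_e\st(e)=\sum_{t\in T}r(t)\omega_t$.

\DK\ starts at $x=0$. In each step it draws $t$ with probability $r(t)\omega_t/\tau$ and adds $(b-Lx)(X_t)/\omega_t$ to the potentials in $X_t$. Here $a(X)$ denotes $\sum_{i\in X}a(i)$.

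A \emph{sample} of $Lx$ is obtained by drawing $e=(i,j)$ with probability $\st(e)/\tau$ and returning the vector
\[
\frac{\tau}{\st(e)}\cdot\frac{x(i)-x(j)}{r(e)}\,(\mathbf 1_i-\mathbf 1_j).
\]
Its mean is $Lx$. Sampling by stretch comes from \cite{KMP}, and the scheme below is a form of nested variance reduction \cite{JZ,ZXG}.

\begin{alg}[\DK\ with sampling]\label{alg:dk}
Let $K$ be the power of two in $[2\tau,4\tau)$, and let $J=\lceil30\eta^{-1}\log_2K\rceil$. An epoch starts at the current potentials $x_0$, computes $b-Lx_0$, and sets $\hat Y_0=0$. For $k=1,\dots,K$:
\begin{enumerate}
\item Draw $t$ as in \DK, and set $x_k=x_{k-1}+\omega_t^{-1}\,(b-Lx_0-\hat Y_{k-1})(X_t)\,\mathbf 1_{X_t}$.
\item If $k<K$, let $l_k$ be the largest power of two dividing $k$. Let $Y_k$ be the average of $Jl_k$ fresh samples of $L(x_k-x_{k-l_k})$, and define $\hat Y_k=Y_k+\hat Y_{k-l_k}$.
\end{enumerate}
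\end{alg}

\subsubsection{Error Analysis}

Let $\Pi$ be the projection onto $\mathbf 1_{X_t}$ for a random $t$. Put $M=\E\Pi\preceq I$ and $\norm z_M^2=\ip{z,Mz}$. Then
\begin{equation}\label{eq:M}
\tau\norm z_M^2=\sum_{t\in T}r(t)\,(Lz)(X_t)^2\ge\norm z^2 .
\end{equation}
The inequality holds because routing $Lz$ on $T$ takes at least as much energy as routing it electrically.

Put $z_k=x^*-x_k$ and $\xi_k=x_k-x_0-L^+\hat Y_k$, where $L^+$ is the pseudoinverse. Step 1 says that $z_{k+1}=(I-\Pi)z_k-\Pi\xi_k$, with $\Pi$ independent of the past. The two terms are orthogonal, so
\begin{equation}\label{eq:energy}
\E\norm{z_{k+1}}^2=\E\norm{z_k}^2-G_k+N_k,\qquad\text{where}\quad G_k=\E\norm{z_k}_M^2,\quad N_k=\E\norm{\xi_k}_M^2 .
\end{equation}
The key estimate bounds the displacement over a block of steps with no loss in the length of the block.

\begin{lemma}\label{lem:move}
For $0\le i<j\le K$, we have $\E\norm{z_j-z_i}^2\le10\sum_{k=i}^{j-1}(G_k+N_k)$.
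\end{lemma}

\begin{proof}
Let bars denote expectations conditional on the history up to time $i$. Then $\bar z_{k+1}=\bar z_k-M(\bar z_k+\bar\xi_k)$ for $k\ge i$. Let $u_k$ and $v_k$ be the coordinates of $\bar z_k$ and $\bar\xi_k$ along a unit eigenvector of $M$, with eigenvalue $\mu\in[0,1]$. Put $\sigma(u)=u|u|$. Since $|u_{k+1}|\le|u_k|+|v_k|$,
\[
|\sigma(u_{k+1})-\sigma(u_k)|\le(|u_k|+|u_{k+1}|)\,|u_{k+1}-u_k|\le\mu(2|u_k|+|v_k|)(|u_k|+|v_k|)\le\mu\big(\tfrac72u_k^2+\tfrac52v_k^2\big).
\]
Checking equal and opposite signs shows that $u(u-u')\le\frac32|\sigma(u)-\sigma(u')|$ for all real $u,u'$. Apply this to $u_i,u_j$, telescope over $k$, and sum over an orthonormal eigenbasis. By Jensen's inequality,
\[
2\,\E\ip{z_i,z_i-z_j}=2\,\E\ip{z_i,z_i-\bar z_j}\le\sum_{k=i}^{j-1}\big(\tfrac{21}2G_k+\tfrac{15}2N_k\big).
\]
Now use $\norm{z_j-z_i}^2=\norm{z_j}^2-\norm{z_i}^2+2\ip{z_i,z_i-z_j}$ and \eqref{eq:energy}.
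\end{proof}

\begin{lemma}\label{lem:noise}
Conditional on $x_0$, we have $\sum_{k<K}N_k\le\eta\norm{z_0}^2$.
\end{lemma}

\begin{proof}
By the identity in \eqref{eq:M}, one sample $Y$ of $Lx$ has
\[
\E\norm{L^+Y}_M^2=\frac1\tau\sum_{e=(i,j)}\frac{\tau}{\st(e)}\cdot\frac{(x(i)-x(j))^2}{r(e)^2}\cdot r(e)\st(e)=\norm x^2 .
\]
So the error $\zeta_k=x_k-x_{k-l_k}-L^+Y_k$ satisfies $\E\norm{\zeta_k}_M^2\le\E\norm{z_k-z_{k-l_k}}^2/(Jl_k)$. Each $\zeta_k$ has mean zero given everything that precedes its samples, so these errors are uncorrelated. Moreover, $\xi_j$ is the sum of the $\zeta_k$ with $k\le j<k+l_k$. Writing $N=\sum_{k<K}N_k$, we get
\[
N=\sum_{k=1}^{K-1}l_k\,\E\norm{\zeta_k}_M^2\le\frac1J\sum_{k=1}^{K-1}\E\norm{z_k-z_{k-l_k}}^2\le\frac{10\log_2K}J\sum_{k<K}(G_k+N_k).
\]
The last step uses Lemma~\ref{lem:move}: there are $\log_2K$ block lengths, and blocks of equal length are disjoint. By \eqref{eq:energy}, $\sum_{k<K}G_k\le\norm{z_0}^2+N$. Hence $N\le\frac\eta3(\norm{z_0}^2+2N)$, and the claim follows.
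\end{proof}

By \eqref{eq:M}, \eqref{eq:energy} and Lemma~\ref{lem:noise},
\[
\E\norm{z_K}^2\le\big((1-1/\tau)^K+\eta\big)\norm{z_0}^2\le(e^{-2}+\tfrac14)\norm{z_0}^2\le\tfrac12\norm{z_0}^2 .
\]
This is the convergence claim of Theorem~\ref{thm:dk}. For the exact iterates, $x_{k+1}-\tilde x_{k+1}=(I-\Pi)(x_k-\tilde x_k)+\Pi\xi_k$. So $\norm{x_k-\tilde x_k}^2$ grows by at most $\norm{\Pi\xi_k}^2$ in a step. By Lemma~\ref{lem:noise}, the expected sum of these terms over all epochs is at most $\eta\sum_{j\ge0}2^{-j}\norm{x^*}^2=2\eta\norm{x^*}^2$.

\subsubsection{Running Time Analysis}

The values $\omega_t$ and $\st(e)$ are computed once, in $O(m\log n)$ time. Number the vertices in depth-first order, so that every $X_t$ is an interval. Within an epoch we store only the list of toggles.

The vector $x_k-x_{k-l_k}$ is a sum of $l_k$ interval increments. After sorting their endpoints and taking prefix sums, we can evaluate it at any vertex in $O(\log n)$ time. Thus $Y_k$ is built in $O(Jl_k\log n)$ time, as a sorted list of its nonzero entries with prefix sums. A query $\hat Y_k(X_t)$ consists of binary searches in at most $\log_2K$ such lists. Forming $b-Lx_0$ with its prefix sums, and writing out $x_K$, takes $O(m+K)$ time.

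Since $\sum_kl_k=O(K\log K)$, an epoch takes $O(m+JK\log K\log n)$ time. This completes the proof of Theorem~\ref{thm:dk}. The lower bound of \cite{HJPW} does not apply, because it concerns multiplicative error on adversarial queries.

\appendix

\section{Omitted Proofs from Section~\ref{sec:p}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
The monotonicity is immediate from the definition. Assume $\delta\ne0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\beta(y,\delta)=(s-1)\delta^2\int_0^1(1-u)|y+u\delta|^{s-2}\,du .
\end{equation}
Comparing $u\mapsto u^{s/2}$ at $(y+\delta)^2$ with its tangent at $y^2$ shows that $\beta\ge\frac12|y|^{s-2}\delta^2$ for $s\ge2$. It gives the reverse inequality for $s<2$ and $y\ne0$.

\emph{Case $s\ge2$.} We have $|y|+|\delta|\le(1+1/s)\max\{|y|,s|\delta|\}$ and $(1+1/s)^{s-2}\le e$. So \eqref{eq:taylor} gives $\beta\le D$. If $|\delta|\ge4|y|$, then $|y+u\delta|\ge|\delta|/4$ for $u\ge\frac12$, and \eqref{eq:taylor} gives $\beta\ge\frac18(|\delta|/4)^{s-2}\delta^2$. Together with the tangent bound, in all cases
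\[
\beta\ge\tfrac18\max\{|y|,|\delta|/4\}^{s-2}\delta^2\ge\tfrac18\max\{|y|,|\delta|/16\}^{s-2}\delta^2=\kappa D(y,\delta/\kappa).
\]

\emph{Case $s<2$.} If $|\delta|\le|y|$, the tangent bound gives $\beta\le D$. Otherwise, integrating $|\psi(y+u)-\psi(y)|\le2|u|^{s-1}$ gives $\beta\le2|\delta|^s=D$. Since $|y+u\delta|\le2\max\{|y|,|\delta|\}$, formula \eqref{eq:taylor} and the monotonicity give
\[
\beta\ge\tfrac{s-1}8D(y,\delta)=\kappa^{1-s}D(y,\delta)\ge\kappa D(y,\delta/\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Let $\lambda_k$ be the target after $k$ iterations. Call the next iteration \emph{low} if $\gamma N\lambda_k\le\Phi_k$, and \emph{high} otherwise. By Lemma~\ref{lem:progress}, each iteration is a low failure with conditional probability at most $0.1$. By the Azuma--Hoeffding inequality, the probability of at least $K/4$ low failures is at most $e^{-\Omega(K)}\le\epsilon/2$. Since $\Phi_K\le\Phi_0$, it suffices to show that $\Phi_K>\epsilon\Phi_0/2$ forces that many low failures.

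So assume $\Phi_K>\epsilon\Phi_0/2$. Put $\Lambda=\log_2(2/\epsilon)$ and $X_k=\log_2(\gamma N\lambda_k/\Phi_k)$, and note that $X_0\ge0$. The drops $\Delta_k=\log_2(\Phi_k/\Phi_{k+1})$ are nonnegative and sum to at most $\Lambda$. We have $X_{k+1}=X_k+\Delta_k\pm1$, with the plus sign for a success.

Call a success \emph{productive} if $X_k>-2$. It removes at least a $1/(4N)$ fraction of the gap, so there are at most $4N\Lambda$ productive successes. The quantity $\max\{X_k,-1\}$ increases by at most $\Delta_k+1$ at a productive success, by at most $\Delta_k-1$ at a high failure, and by at most $\Delta_k$ otherwise. Hence there are at most $X_0+1+\Lambda+4N\Lambda$ high failures.

A success requires $\gamma\lambda_k\le\Phi_0\le U$, so $\lambda_k\le2U/\gamma$ throughout. As $\lambda_0=U$, successes outnumber failures by at most $\log_2(2/\gamma)\le\log_2(2N)$. The number of low failures is therefore at least $K/2-O(N\Lambda+\log(U/\Phi_0))\ge K/4$.
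\end{proof}

\section{Previous Works on Toggling and $p$-Norm Flows}\label{app:prev}

\begin{enumerate}
\item The closest works are \cite{KOSZ} and \cite{HJPW}. The later version \cite{HJPW2} treats $p=2$ and keeps the $m^{1+\delta}$ running time. Lee and Sidford \cite{LS} add momentum to cycle updates and halve the error in $O(\sqrt{m\tau})$ steps, which is still larger than $d$ by about $\sqrt{\log n}$ in the worst case.
\item If any circuit may be chosen, a conformal decomposition of $y^*-y$ shows that some toggle removes a $1/d$ fraction of the gap. This classical observation underlies the canceling algorithms of Weintraub \cite{Wei}, Barahona and Tardos \cite{BT}, and Hassin \cite{Has}, which solve an auxiliary combinatorial optimization problem to choose each step. Theorem~\ref{thm:main} attains this rate, up to a factor $O(s)$, by examining only the $d$ fundamental circuits of one random tree.
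\item Outside the toggling model, Laplacian systems can be solved in $m(\log\log n)^{O(1)}\log\frac1\epsilon$ time \cite{JS}. Chen et al.\ \cite{CKL} compute $p$-norm flows in almost-linear time with an interior point method. They find approximate minimum-ratio cycles in low-stretch trees, and the case $s<2$ of Lemma~\ref{lem:progress} uses the same idea.
\item Wice \cite{Wice} recently gave a near-linear time algorithm for minimum-cost flow. It runs accelerated coordinate descent on the cuts of a congestion approximator and estimates derivatives by sampling edges. Its implementation uses the fact that each edge crosses only polylogarithmically many of those cuts, which can fail for the fundamental cuts in Theorem~\ref{thm:dk}.
\end{enumerate}

\end{document}
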